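\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}

\title[Simplicity without uniqueness of trace for $C^*_r(G,\sigma)$]{On reduced twisted group C$^*$-algebras that are simple without having a unique trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

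\begin{abstract}
We turn the sufficient conditions of B\'edos and Omland for simplicity and uniqueness of trace under the relative Kleppner condition into necessary and sufficient ones. We then answer a question of theirs by showing that a simple reduced twisted group C$^*$-algebra can have many traces. This cannot happen for virtually polycyclic or finitely generated metabelian groups, for which we give an algebraic criterion for both properties. It does happen for a metabelian group of exponent four, and for a finitely generated solvable group of derived length three, where the traces form the Poulsen simplex. We also construct a finitely generated amenable group with a simple twisted group C$^*$-algebra that fails strict comparison.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group and $\sigma$ a normalized $2$-cocycle on $G$ with values in $\T$. The pair $(G,\sigma)$ is called \emph{$C^*$-simple} if the reduced twisted group C$^*$-algebra $C_r^*(G,\sigma)$ is simple, and is said to have \emph{the unique trace property} if this algebra has only one tracial state. For trivial $\sigma$ the relation between the two properties is understood: the first implies the second \cite{BKKO}, and the converse fails \cite{LB}. Each property of $G$ persists under twisting \cite{BK}. But a cocycle can also create these properties, notably for amenable groups, and here much less is known. For amenable $G$ the unique trace property implies $C^*$-simplicity \cite[Theorem~2.1]{BO}. The two are equivalent for FC-hypercentral groups \cite{BO1}, and for semidirect products $\Z^n\rtimes\Z$ by aperiodic automorphisms \cite{PR}, \cite[Example~5.3]{BO}. B\'edos and Omland asked whether $C^*$-simplicity implies the unique trace property for every cocycle \cite[subsection~2.3 and Question~2.2]{BO}.

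The main result of their paper \cite[Theorem~4.9]{BO} concerns a normal subgroup $H$ such that $(G,H,\sigma)$ satisfies the \emph{relative Kleppner condition}. If $C_r^*(H,\sigma)$ has only one $G$-invariant tracial state, it gives the unique trace property for $(G,\sigma)$. It gives $C^*$-simplicity if, in addition, $G$ is amenable, or $G$ is exact and $C_r^*(G,\sigma)$ has stable rank one. Their later work \cite[Theorem~6.2]{BO3} gives a complete description of the case where $C_r^*(H,\sigma)$ is itself simple.

Our first aim is to put this theorem in a definitive form. We show that the relative Kleppner condition holds exactly when $C_r^*(H,\sigma)$ detects the ideals of $C_r^*(L,\sigma)$ for all groups $L$ between $H$ and $G$ (Theorem~\ref{main}). Under this condition, $(G,\sigma)$ is therefore $C^*$-simple if and only if $G$ acts minimally on $C_r^*(H,\sigma)$, and it has the unique trace property if and only if there is only one invariant tracial state. No further hypothesis is needed.

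Our second and principal aim is to compare these two criteria. We prove that \emph{$C^*$-simplicity does not imply the unique trace property}, even when the relative Kleppner condition holds with $H$ abelian, and we determine at which derived length the implication breaks down. It holds for all finitely generated metabelian groups and all virtually polycyclic groups. For these, both properties are equivalent to an algebraic condition on $(G,\sigma)$ (Theorem~\ref{nil}). It fails for a metabelian group of exponent four (Theorem~\ref{metab}). It also fails for a three-generator solvable group of derived length three, for which the tracial states form the Poulsen simplex (Theorem~\ref{poulsen}).

Simplicity does not force regularity either. Strict comparison is known for large classes of twisted group C$^*$-algebras, both non-amenable \cite{RTV,FKOP} and amenable \cite{EW,Om}; for the problem in the untwisted case, see \cite[Problem~XCI]{STW}. We construct a finitely generated elementary amenable group $G$ and a cocycle $\sigma$ such that $C_r^*(G,\sigma)$ is simple and fails strict comparison (Theorem~\ref{perf}). To our knowledge, this is the first simple twisted group C$^*$-algebra with this behavior. The obstruction is the one found by Villadsen \cite{Vil}, and carried over to crossed products by Giol and Kerr \cite{GK}. The new difficulty is to make it survive in a simple algebra that is freely spanned by a group.

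Section~\ref{prelim} fixes notation and states the results we borrow. Section~\ref{normal} treats the relative Kleppner condition, and Section~\ref{positive} the groups for which simplicity and uniqueness of trace coincide. The three constructions occupy Section~\ref{ex}, which ends with two questions that we leave open.

\section{Preliminaries and known results}\label{prelim}

\subsection{Twisted group algebras}\label{tga}
We write $\lambda$ for the left regular $\sigma$-projective representation of $G$, so that $\lambda(g)\lambda(h)=\sigma(g,h)\lambda(gh)$, and $\tau$ for the canonical faithful tracial state on $C_r^*(G,\sigma)$. Restrictions of $\sigma$ and $\tau$ keep their names. For a subgroup $H$ we regard $C_r^*(H,\sigma)$ as a subalgebra of $C_r^*(G,\sigma)$, with faithful conditional expectation $E_H$, and we set $\widetilde H=\T\lambda(H)$. This group of unitaries is a central extension of $H$ by $\T$.

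Suppose that $H$ is normal. Then $\operatorname{Ad}\lambda(g)$ restricts to an automorphism $\gamma_g$ of $C_r^*(H,\sigma)$, and \emph{invariant} will mean invariant under every $\gamma_g$. We say that $G$ acts \emph{minimally} on $C_r^*(H,\sigma)$ if there is no invariant ideal other than $0$ and the whole algebra. An invariant ideal $J$ generates an ideal of $C_r^*(G,\sigma)$ that $E_H$ maps into $J$. Hence $C^*$-simplicity of $(G,\sigma)$ forces minimality. Also, $\psi\circ E_H$ is a tracial state whenever $\psi$ is an invariant tracial state.

\subsection{Kleppner's conditions}
An element $g$ is \emph{$\sigma$-regular w.r.t.\ $H$} if $\lambda(g)$ commutes with $\lambda(h)$ for each $h\in H$ that commutes with $g$. For $H=G$ we just say \emph{$\sigma$-regular}. \emph{Kleppner's condition} requires every $\sigma$-regular $g\neq e$ to have an infinite conjugacy class. It is necessary for $C^*$-simplicity \cite[subsection~2.3]{BO}.

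For normal $H$, the \emph{relative Kleppner condition} for $(G,H,\sigma)$ requires $\{hgh^{-1}:h\in H\}$ to be infinite for every $g\in G\setminus H$ that is $\sigma$-regular w.r.t.\ $H$. This is the definition of \cite{BO}; unlike that of \cite{BO3}, it imposes nothing on elements of $H$. By \cite[Proposition~4.7]{BO}, it implies that $\gamma_g$ acts freely on the von Neumann algebra $W^*(H,\sigma)$ for $g\notin H$. That is, no nonzero $w\in W^*(H,\sigma)$ satisfies $\gamma_g(x)w=wx$ for all $x\in W^*(H,\sigma)$.

\subsection{A theorem of Olesen and Pedersen}
The following is \cite[Theorem~6.6 and Lemma~7.1]{OP}; see also \cite[Theorem~2.13]{KM}.

\begin{theorem}\label{OP}
Let $\alpha_1,\dots,\alpha_n$ be automorphisms of a separable C$^*$-algebra $B$. Assume that no $\alpha_j$ is implemented on a nonzero $\alpha_j$-invariant ideal $J$ by a unitary in $J^{**}$. Given $b_0\in B_+$, $b_1,\dots,b_n\in B$ and $\varepsilon>0$, there is $x\in B_+$ of norm one with $\|xb_0x\|>\|b_0\|-\varepsilon$ and $\|xb_j\alpha_j(x)\|<\varepsilon$ for $1\le j\le n$.
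\end{theorem}

\subsection{Groups with a central involution}\label{inv}
Let $W$ be a group with a central element of order two, written $-1$, and set $G=W/\{\pm1\}$. A normalized section $G\to W$ gives a cocycle $\sigma$ with values $\pm1$ and identifies $W$ with $\pm\lambda(G)$. We use two standard facts. If $G$ is amenable, every homomorphism from $W$ to the unitary group of a C$^*$-algebra that sends $-1$ to $-1$ extends to $C_r^*(G,\sigma)$. If $W$ is a group of unitaries generating a C$^*$-algebra $A$, and some faithful tracial state of $A$ vanishes on $W\setminus\{\pm1\}$, then $A\simeq C_r^*(G,\sigma)$.

\section{On normal subgroups and the relative Kleppner condition}\label{normal}

We start with a vanishing argument of a kind familiar from the theory of characters (see e.g.\ \cite{Bek}).

\begin{lemma}\label{bessel}
Let $\varphi$ be a tracial state on $C_r^*(G,\sigma)$, and let $H$ be a subgroup such that $\varphi=\tau$ on $C_r^*(H,\sigma)$. If $\varphi(\lambda(g))\neq0$, then $g$ is $\sigma$-regular, and its conjugacy class meets each coset $xH$ in a finite set.
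\end{lemma}

\begin{proof}
If $k$ commutes with $g$, then $\lambda(k)\lambda(g)\lambda(k)^*$ is a scalar multiple of $\lambda(g)$, and applying $\varphi$ shows that the scalar is $1$. Next, the elements $\lambda(xh)$, $h\in H$, are orthonormal in the GNS space of $\varphi$. Bessel's inequality gives $\sum_{h\in H}|\varphi(\lambda(xh))|^2\le1$. Since $|\varphi\circ\lambda|$ is constant on conjugacy classes, the claim follows.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a normal subgroup of $G$. The following are equivalent:
\begin{itemize}
\item[(i)] $(G,H,\sigma)$ satisfies the relative Kleppner condition.
\item[(ii)] For every subgroup $L\supset H$, each nonzero ideal of $C_r^*(L,\sigma)$ has nonzero intersection with $C_r^*(H,\sigma)$.
\item[(iii)] For every subgroup $L\supset H$, the only tracial state on $C_r^*(L,\sigma)$ that agrees with $\tau$ on $C_r^*(H,\sigma)$ is $\tau$.
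\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) passes from $G$ to $L$. The $H$-conjugacy class of $g$ lies in $gH$, so (i)~$\Rightarrow$~(iii) follows from Lemma~\ref{bessel}.

(i)~$\Rightarrow$~(ii): We first reduce to countable groups. A nonzero element of a given ideal lies in $C_r^*(L_0,\sigma)$ for some countable $L_0\subset L$. For each $g\in L_0\setminus H$, adjoin to $L_0$ countably many elements of $H$ witnessing that $g$ is not $\sigma$-regular w.r.t.\ $H$, or that its $H$-conjugacy class is infinite. Repeating this countably often gives a countable $L_1\supset L_0$ such that $(L_1,L_1\cap H,\sigma)$ satisfies (i). It suffices to treat this triple, so we may assume that $L=G$ is countable.

Set $B=C_r^*(H,\sigma)$ and let $g\notin H$. Suppose that $\gamma_g$ is implemented on a nonzero $\gamma_g$-invariant ideal $J$ of $B$ by a unitary in $J^{**}$. The weak closure of $J$ in $M=W^*(H,\sigma)$ is $Mp$ for a nonzero central projection $p=\gamma_g(p)$. The image $w$ of our unitary under the normal surjection $J^{**}\to Mp$ is nonzero and satisfies $\gamma_g(x)w=wx$ for all $x\in M$. This contradicts free action. So Theorem~\ref{OP} applies to the automorphisms $\gamma_g$, $g\notin H$.

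Let $I$ be an ideal with $I\cap B=0$, let $a\in I_+$ and put $b_0=E_H(a)$. Approximate $a-b_0$ within $\varepsilon$ by a sum $\sum_{j=1}^nb_j\lambda(g_j)$ with $b_j\in B$ and $g_j\notin H$. Choose $x\in B_+$ of norm one with $\|xb_0x\|>\|b_0\|-\varepsilon$ and $\|xb_j\gamma_{g_j}(x)\|<\varepsilon/n$. The quotient map modulo $I$ is isometric on $B$ and kills $xax$, so
\[
\|b_0\|-\varepsilon<\|xb_0x\|\le\|x(b_0-a)x\|\le2\varepsilon .
\]
Thus $E_H(a)=0$, whence $a=0$ and $I=0$.

Finally, assume that (i) fails for some $g\notin H$, and set $L=\langle H,g\rangle$. The set $\{\lambda(h)\lambda(g)\lambda(h)^*:h\in H\}$ contains exactly one multiple of $\lambda(g')$ for each of the finitely many $H$-conjugates $g'$ of $g$. It is preserved by conjugation with $\lambda(H)$ and with $\lambda(g)$. Its sum $y$ is therefore a nonzero central element of $C_r^*(L,\sigma)$ supported on $gH$.

A suitable multiple $z$ of the real or imaginary part of $y$ is self-adjoint and central, with $\|z\|=1$ and $E_H(z)=0$. Then $\tau((1+z)\,\cdot\,)$ is a tracial state violating (iii).

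To violate (ii), take a character $\chi$ of $L/H$ with $\zeta=\chi(gH)\neq1$. The automorphism $\alpha$ given by $\alpha(\lambda(l))=\chi(lH)\lambda(l)$ fixes $C_r^*(H,\sigma)$ pointwise, and $\alpha(y)=\zeta y$. Choose a continuous function $f$ supported in a small disc around a nonzero point of the spectrum of $y$, such that $f(y)\neq0$ and $f(y)f(\zeta y)=0$. The ideal $I$ generated by $f(y)$ satisfies $I\alpha(I)=0$. Hence $I\cap C_r^*(H,\sigma)\subset I\cap\alpha(I)=0$.
\end{proof}

Combining this with subsection~\ref{tga}, we obtain:

\begin{corollary}\label{iff}
Assume that $(G,H,\sigma)$ satisfies the relative Kleppner condition.
\begin{itemize}
\item[(i)] $(G,\sigma)$ is $C^*$-simple if and only if $G$ acts minimally on $C_r^*(H,\sigma)$.
\item[(ii)] $(G,\sigma)$ has the unique trace property if and only if $\tau$ is the only invariant tracial state on $C_r^*(H,\sigma)$.
\end{itemize}
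\end{corollary}

\begin{remark}
Part (ii) is essentially the first assertion of \cite[Theorem~4.9]{BO}. Part (i) is proved in \cite[Corollaries~4.11, 4.15 and~4.16]{BO} under additional hypotheses: $C_r^*(H,\sigma)$ is simple, or it is commutative with a unique invariant state, or $H$ is countable and $G/H$ is torsion free. The use of \cite{OP} follows the last of these.
\end{remark}

\section{Looking at nilpotent-by-nilpotent groups}\label{positive}

We now isolate a second obstruction to simplicity, besides Kleppner's.

\begin{definition}
We say that $(G,\sigma)$ satisfies \emph{condition~F} if every abelian subgroup $B$ of $\widetilde G$ with $B\cap\T=\{1\}$ and with only finitely many conjugates in $\widetilde G$ is finite.
\end{definition}

\begin{proposition}\label{F}
Every $C^*$-simple pair $(G,\sigma)$ satisfies condition~F.
\end{proposition}

\begin{proof}
Let $B$ be an infinite subgroup violating the condition. There is a normal subgroup $G_1$ of finite index in $G$ such that $\widetilde G_1$ normalizes $B$. Replacing $B$ by $B\cap\widetilde G_1$, we may assume that its conjugates $B_1,\dots,B_m$ are normal subgroups of $\widetilde G_1$. Let $I_j$ be the ideal of $A_1=C_r^*(G_1,\sigma)$ generated by $\{b-1:b\in B_j\}$.

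As $\tau$ vanishes on $B_j\setminus\{1\}$, the group $B_j$ generates a copy of its own group C$^*$-algebra. The trivial character of $B_j$, composed with the conditional expectation onto this copy, is a tracial state on $A_1$ that vanishes on $I_j$. So $I_j$ is proper.

If $x\in A_1$ and $I_jx=0$, then $|x\delta_e|\in\ell^2(G)$ is invariant under left translation by an infinite subgroup, so $x=0$. Thus each $I_j$ is essential. It follows that $\bigcap_jI_j$ is a nonzero proper invariant ideal of $A_1$, and $(G,\sigma)$ is not $C^*$-simple.
\end{proof}

The next lemma is a form of the Artin--Rees property for nilpotent groups (cf.~\cite{NG}). We include the short proof.

\begin{lemma}\label{AR}
Let $Q$ be a finitely generated nilpotent group and $M$ a Noetherian $\Z[Q]$-module in which every nonzero submodule contains a nonzero fixed vector. Then $M$ has a finite series of submodules with trivial $Q$-action on the factors.
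\end{lemma}

\begin{proof}
We use induction on the length of a central series of $Q$ with cyclic factors. Let $x$ generate its first term, and set $M_j=\ker(x-1)^j$. This chain of submodules becomes stationary at some $k\ge1$, so $M_k\cap(x-1)^kM=0$. All fixed vectors lie in $M_k$, hence $(x-1)^kM=0$ and $M=M_k$. The map $(x-1)^j$ embeds $M_{j+1}/M_j$ into $M_1$, and the induction hypothesis applies to $M_1$ as a module over $Q/\langle x\rangle$.
\end{proof}

\begin{theorem}\label{nil}
Assume that $G$ has a normal subgroup $N$, either abelian or torsion-free nilpotent, such that $G/N$ is finitely generated and virtually nilpotent. For every cocycle $\sigma$ the following are equivalent:
\begin{itemize}
\item[(i)] $(G,\sigma)$ is $C^*$-simple.
\item[(ii)] $(G,\sigma)$ has the unique trace property.
\item[(iii)] $(G,\sigma)$ satisfies Kleppner's condition and condition~F.
\end{itemize}
\end{theorem}

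\begin{proof}
Since $G$ is amenable, (ii)~$\Rightarrow$~(i) is \cite[Theorem~2.1]{BO}. Proposition~\ref{F} gives (i)~$\Rightarrow$~(iii). Assume (iii) and let $\varphi$ be a tracial state. Call a subgroup $H$ \emph{good} if $\varphi=\tau$ on $C_r^*(H,\sigma)$. Choose $G_0\supset N$ of finite index in $G$ with $Q=G_0/N$ nilpotent. Lemma~\ref{bessel} and Kleppner's condition show that
\begin{equation}\label{step}
\text{if $H\subset H'$ are subgroups, $H$ is good and $[G_0,H']\subset H$, then $H'$ is good.}
\end{equation}
Indeed, if $g\in H'$ and $\varphi(\lambda(g))\ne0$, then $g$ is $\sigma$-regular and its $G_0$-conjugacy class lies in $gH$. This class is then finite, so the $G$-conjugacy class is finite as well, and $g=e$.

We first show that the center $Z(N)$ is good. Let $g\in Z(N)$ with $\varphi(\lambda(g))\ne0$. Then $g$ is $\sigma$-regular, so $\lambda(g)$ lies in the center of $\widetilde N$. This center is a $\Z[Q]$-module under conjugation. The submodule $M$ generated by $\lambda(g)$ is Noetherian, because the ring $\Z[Q]$ is \cite{Hall}. Let $U$ be maximal among the submodules of $M$ with $U\cap\T=\{1\}$. By condition~F, $U$ is finite. By maximality, every nontrivial submodule of $M/U$ contains the nontrivial image of a scalar, which is a fixed vector. So Lemma~\ref{AR} applies to $M/U$.

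Passing to images in $G$, we get subgroups $H_0\subset\dots\subset H_k$, normal in $G_0$, with $H_0$ finite, $g\in H_k$ and $[G_0,H_{j+1}]\subset H_j$. The elements of $H_0$ have finite conjugacy classes in $G$, so $H_0$ is good by Kleppner's condition. By \eqref{step}, $H_k$ is good, and $g=e$.

Next we show that $N$ is good. We may assume that $N$ is torsion-free nilpotent. Suppose that the term $Z_i$ of its upper central series is good, and let $g\in Z_{i+1}$ with $\varphi(\lambda(g))\neq0$. By Lemma~\ref{bessel}, the $N$-conjugacy class of $g$ is finite, so $g$ commutes with a positive power of each element of $N$. Roots in $N$ are unique, so $g\in Z(N)$, and therefore $g=e$. Hence $N$ is good by induction.

Applying \eqref{step} along a central series of $G_0/N$, we find that $G_0$ is good. Finally, $G_0$ has finitely many cosets, so Lemma~\ref{bessel} and Kleppner's condition show that $G$ is good.
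\end{proof}

\begin{corollary}\label{classes}
The conditions in Theorem~\ref{nil} are equivalent whenever $G$ is virtually polycyclic, finitely generated metabelian, or abelian-by-cyclic.
\end{corollary}

\begin{proof}
A virtually polycyclic group has a torsion-free normal subgroup of finite index with nilpotent commutator subgroup \cite{Seg}. Take this commutator subgroup as $N$. The other two cases are immediate.
\end{proof}

\begin{remark}
The abelian-by-cyclic case supplies the implication (iii)~$\Rightarrow$~(ii) in \cite[Theorem~5.1]{BO}, which was left open in \cite[Remark~5.2]{BO}. In particular, it settles the problems about $\Z\wr\Z$ and the lamplighter group in \cite[Remarks~5.11 and~5.13]{BO}.
\end{remark}

\section{Examples}\label{ex}

\subsection{A metabelian group of exponent four}
Let $\F_2$ denote the field with two elements. Consider a nonempty closed affine subspace $Y$ of a countable power of $\F_2$, and a countable group $L$ acting on $Y$ by affine homeomorphisms. Let $\widetilde S$ be the group of functions $(-1)^\ell$, where $\ell\colon Y\to\F_2$ is continuous and affine. It is generated by $-1$ and the functions coming from the coordinates. Set $S=\widetilde S/\{\pm1\}$, and let $(G,\sigma)$ be the pair associated with $\widetilde S\rtimes L$ in subsection~\ref{inv}. Thus $G=S\rtimes L$.

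\begin{lemma}\label{affine}
Assume that for each $l\in L\setminus\{e\}$, the fixed point set of $l$ is null for every $L$-invariant probability measure on $Y$. Then $(G,S,\sigma)$ satisfies the relative Kleppner condition, and $(G,\sigma)$ is $C^*$-simple if $L$ acts minimally on $Y$. Moreover, the tracial state space of $C_r^*(G,\sigma)$ is affinely homeomorphic to the space of $L$-invariant probability measures on $Y$.
\end{lemma}

\begin{proof}
The Haar measure of $Y$ is $L$-invariant and has full support, and each nonconstant element of $\widetilde S$ has integral zero. As $\widetilde S$ generates $C(Y)$, subsection~\ref{inv} gives $C_r^*(G,\sigma)\simeq C(Y)\rtimes_rL$, with $C_r^*(S,\sigma)$ corresponding to $C(Y)$.

The fixed point sets are Haar null, so the action is topologically free. By \cite{AS}, every nonzero ideal of $C(Y)\rtimes_rL'$ then meets $C(Y)$, for each subgroup $L'\subset L$. The first two assertions follow from Theorem~\ref{main} and Corollary~\ref{iff}. The last one is the standard fact that an invariant measure for which the action is essentially free has a unique tracial extension \cite{KTT}.
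\end{proof}

We thus look for a minimal affine action with several invariant measures. The idea is to impose parity conditions which force every pattern to occur, but which can be met by very sparse configurations.

\begin{proposition}\label{X}
There is a countably infinite abelian group $\Gamma$ of exponent two with a free minimal affine action on a closed affine subspace $X$ of a countable power of $\F_2$, such that $X$ carries more than one invariant probability measure and the coordinate functions of $X$ form a single $\Gamma$-orbit.
\end{proposition}

\begin{proof}
We construct finite $\F_2$-vector spaces $\Gamma_0\subset\Gamma_1\subset\cdots$, translation invariant affine subspaces $K_n\subset\F_2^{\Gamma_n}$, and points $x_n\in K_n$. Start with $\Gamma_0=0$, $K_0=\F_2$ and $x_0=0$.

Given stage $n$, set $V=K_n-K_n$. Let $\mathcal U$ be the set of operators on $V$ that are sums of an odd number of translations by elements of $\Gamma_n$. This is an affine space of operators. The translations commute and have square $1$, so $u^2=1$ for every $u\in\mathcal U$. Choose a finite $\F_2$-vector space $C$ with $|C|\ge2^{n+3}|V|$, and put $\Gamma_{n+1}=\Gamma_n\times C^V$. We regard elements of $\F_2^{\Gamma_{n+1}}$ as maps $y\colon C^V\to\F_2^{\Gamma_n}$. Let $K_{n+1}$ consist of all maps of the form
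\begin{equation}\label{form}
y(b)=w+\sum_{v\in V}f_v(b_v),\qquad b=(b_v)_{v\in V}\in C^V,
\end{equation}
where $w\in K_n$, and where the maps $f_v\colon C\to V$ satisfy, for some $u\in\mathcal U$,
\[
\sum_{c\in C}f_v(c)=uv\qquad\text{for all }v\in V.
\]
This is an affine subspace, and its elements take values in $K_n$. It is invariant under $C^V$, which translates the arguments of the $f_v$. It is also invariant under $\gamma\in\Gamma_n$, which replaces $(w,f_v,u)$ by $(\gamma w,\gamma f_v,\gamma u)$.

We claim that \emph{every $y\in K_{n+1}$ maps $C^V$ onto $K_n$}. Write $y$ as in \eqref{form} and set $Z_v=\{f_v(c)-f_v(0):c\in C\}$. The range of $y$ is $y(0)+\sum_vZ_v$. Each $Z_v$ contains $0$, and since $|C|$ is even, its span contains $uv$. Let $k=\dim V$. Suppose that for some $i<k$ we have found distinct $v_1,\dots,v_i$ and linearly independent vectors $z_j\in Z_{v_j}$, $j\le i$, with span $V'$. As $u$ is invertible, there are $2^k-2^i\ge k>i$ vectors $v$ with $uv\notin V'$. Choose one of them, $v_{i+1}$, different from $v_1,\dots,v_i$. Then $Z_{v_{i+1}}$ contains a vector $z_{i+1}\notin V'$. In the end we obtain a basis $z_1,\dots,z_k$ of $V$. So $\sum_vZ_v\supset\sum_j\{0,z_j\}=V$, proving the claim.

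Define $x_{n+1}$ by \eqref{form}, with $w=x_n$, $u=1$, $f_v(0)=v$ and $f_v(c)=0$ for $c\neq0$. Then $x_{n+1}(b)=x_n$ unless some $b_v$ is zero, and this happens for a proportion at most $|V|/|C|\le2^{-n-3}$ of all $b$. By induction, at most a quarter of the coordinates of each $x_n$ are equal to $1$.

Let $\Gamma=\bigcup_n\Gamma_n$, and let $X\subset\F_2^\Gamma$ consist of all $x$ with $x|_{\Gamma_n}\in K_n$ for every $n$. By the claim and translation invariance, restriction maps $K_{n+1}$ onto $K_n$. So $X$ is a closed $\Gamma$-invariant affine subspace that maps onto each $K_n$. The claim also shows that every element of $K_n$ is the restriction of a translate of any given $x\in X$. Thus the action is minimal.

Haar measure gives the clopen set $\{x:x(0)=1\}$ measure $1/2$. On the other hand, extend each $x_n$ to a point of $X$ and average the point mass there over $\Gamma_n$. Any weak$^*$ cluster point of these averages is invariant and gives the same set measure at most $1/4$.

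Finally, replace $\Gamma$ by its quotient by the kernel of the action. A faithful minimal action of an abelian group is free. The quotient is infinite, since a minimal action of a finite group has only one invariant probability measure.
\end{proof}

Applying Lemma~\ref{affine} with $Y=X$ and $L=\Gamma$, we get:

\begin{theorem}\label{metab}
There are a countable group $G=S\rtimes\Gamma$, with $S$ and $\Gamma$ abelian of exponent two, and a cocycle $\sigma$ with values $\pm1$, such that $(G,\sigma)$ is $C^*$-simple but does not have the unique trace property. Moreover, $(G,S,\sigma)$ satisfies the relative Kleppner condition.
\end{theorem}

Since $G$ is amenable, hence exact, this also gives a negative answer to the question whether (i) implies (ii) in \cite[Question~2.2]{BO}. The group is locally finite, so $C_r^*(G,\sigma)$ is an AF algebra.

\subsection{A finitely generated solvable group}
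To achieve finite generation we adapt the wreath product method of Neumann and Neumann \cite{NN}. Recall that the Poulsen simplex is the unique metrizable Choquet simplex with more than one point whose extreme points are dense \cite{LOS}.

\begin{theorem}\label{poulsen}
There are a three-generator solvable group $G$ of derived length three and a cocycle $\sigma$ with values $\pm1$, such that $C_r^*(G,\sigma)$ is simple and its tracial state space is the Poulsen simplex.
\end{theorem}

\begin{proof}
Take $\Gamma$ and $X$ from Proposition~\ref{X}. Choose $a\in\Gamma^\Z$ containing every finite word over $\Gamma$, and let $P\subset\Gamma^\Z$ be the subgroup generated by the shifts of $a$. Then $P$ maps onto $\Gamma^F$ for every finite $F\subset\Z$. The metabelian group $L=P\rtimes\Z$, generated by $a$ and the shift $t$, acts affinely on $Y=X^\Z$. Already $P$ acts minimally, and it acts freely because $\Gamma$ acts freely on $X$.

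Let $l\in L\setminus P$, with image $k\neq0$ in $\Z$. For $p\in P$, the $0$th coordinate of $plp^{-1}l^{-1}\in P$ is $p_0-p_{-k}$, which can be any element of $\Gamma$. So $l$ has infinitely many $P$-conjugates. Two distinct ones differ by a nontrivial element of $P$, so their fixed point sets are disjoint. Hence the fixed point set of $l$ is null for every invariant probability measure.

Lemma~\ref{affine} now gives a $C^*$-simple pair $(G,\sigma)$ with $G=S\rtimes L$. The coordinate functions of $Y$ form one $L$-orbit, so $G$ is generated by one of them together with $a$ and $t$.

It remains to study the $L$-invariant measures. A measure on $Y$ is $P$-invariant if and only if its marginal on $X^F$ is $\Gamma^F$-invariant for each finite $F$. So different invariant measures on $X$ give different invariant product measures on $Y$. For density of the extreme points we use the classical block argument. Given an invariant $\mu$, let $\nu_m$ be the product of the marginals of $\mu$ on the intervals $[jm,(j+1)m)$, $j\in\Z$. It is $P$-invariant and ergodic for $t^m$. Thus $\mu_m=\frac1m\sum_{i=0}^{m-1}t^i_*\nu_m$ is $L$-invariant and ergodic for $t$, hence extreme. On a set depending on $\ell$ consecutive coordinates, $\mu_m$ and $\mu$ differ by at most $\ell/m$. So $\mu_m\to\mu$.

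The derived length of $G$ is at most three, and Corollary~\ref{classes} shows that it is not smaller.
\end{proof}

\begin{remark}
By Theorem~\ref{metab}, finite generation of $G/N$ cannot be dropped from Theorem~\ref{nil}. By Theorem~\ref{poulsen}, ``virtually nilpotent'' cannot be replaced by ``metabelian''. In view of \cite{BO1} and Corollary~\ref{classes}, both examples have the least possible derived length, among all groups and among finitely generated groups respectively.
\end{remark}

\subsection{A finitely generated amenable group without strict comparison}

\begin{theorem}\label{perf}
There are a finitely generated elementary amenable group $G$ and a cocycle $\sigma$ with values $\pm1$ such that $A=C_r^*(G,\sigma)$ is simple and has the following property. Some projection $q$ in a matrix algebra over $A$ has value $2$ under every tracial state of $A$, while $1_A$ is not equivalent to a subprojection of $q$.

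In particular, $A$ fails strict comparison. It is therefore not $\ZZ$-stable \cite{Ror} and has infinite nuclear dimension \cite{Win}.
\end{theorem}

We build a union of groups of monomial matrices over tori. The embeddings consist of many coordinate projections, as in \cite{Vil}, together with a few constant blocks that replace Villadsen's point evaluations. The use of nearly regular orbits in block diagonal embeddings to exclude ideals goes back to Zalesskii's work on locally finite groups \cite{Zal}. An ascending HNN extension then gives finite generation.

\subsubsection{The groups $H_n$}
Let $\Omega$ be a finite set, with standard basis vectors $e_\omega$. A monomial matrix acts on $\Omega$ through its underlying permutation. For $\Delta\subset\Omega$ with $|\Delta|\ge5$, let $D(\Delta)$ be the group of signed permutation matrices that fix $e_\omega$ for $\omega\notin\Delta$, induce an even permutation, and have an even number of entries $-1$. We need three elementary facts:
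\begin{itemize}
\item[(D1)] $wD(\Delta)w^{-1}=D(w\Delta)$ for every signed permutation matrix $w$.
\item[(D2)] If $\Delta\cap\Delta'\neq\emptyset$, then $D(\Delta)$ and $D(\Delta')$ generate $D(\Delta\cup\Delta')$.
\item[(D3)] A normal subgroup of $D(\Delta)$ containing a nondiagonal matrix is $D(\Delta)$.
\end{itemize}
The last two follow from the corresponding facts about alternating groups, since every sign change at two points is a commutator of a $3$-cycle with an even sign change.

Let $\Lambda=\Z^4$, written multiplicatively. For $n\ge0$ we define finite sets $I_n\subset\Omega_n$, and set $\Lambda_n=\Lambda^{I_n}$, regarded as the group of characters of the torus $T_n=(\T^4)^{I_n}$. We also define a finitely generated group
\[
H_n\subset M_{\Omega_n}(C(T_n))
\]
of monomial matrices with nonzero entries in $\pm\Lambda_n$. It contains $-1$ and comes with a subgroup $L_n$ of finite index not containing $-1$. Note that $H_n$ is virtually abelian. To start, $\Omega_0=I_0$ is a point, $H_0=\pm\Lambda$ and $L_0=\Lambda$.

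Given $H_n$ and $L_n$, let $Q_n=H_n/{\pm L_n}$, with base point $o_n$. Let $\rho_n$ be the representation of $H_n$ induced from the character $\pm l\mapsto\pm1$ of $\pm L_n$. It acts by signed permutation matrices indexed by $Q_n$, and $L_n$ is the stabilizer of the vector $e_{o_n}$. Put $s_n=2n+6$, and choose an even number $r_n$ with
\[
s_n|Q_n|\le2^{-n-3}\,r_n|\Omega_n|.
\]
Let $\Omega_{n+1}$ be the disjoint union of $r_n$ copies $B_1,\dots,B_{r_n}$ of $\Omega_n$ and $s_n$ copies $Q_n^1,\dots,Q_n^{s_n}$ of $Q_n$. We call these the \emph{blocks} of $\Omega_{n+1}$. Let $I_{n+1}$ be the union of the $r_n$ copies of $I_n$, so that $T_{n+1}=T_n^{r_n}$. We identify $g\in H_n$ with the matrix function
\[
(x_1,\dots,x_{r_n})\longmapsto g(x_1)\oplus\dots\oplus g(x_{r_n})\oplus\rho_n(g)^{\oplus s_n},
\]
and set $H_{n+1}=\langle H_n,D(\Omega_{n+1})\rangle$. This identification sends $-1$ to $-1$.

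Since $r_n$ and $s_n$ are even, $|\Omega_{n+1}|$ is even and $D(\Omega_n)\subset D(\Omega_{n+1})$ for $n\ge1$. Thus $H_n=\langle\Lambda,D(\Omega_n)\rangle$ for $n\geq1$. The orbits of $H_n$ on $\Omega_{n+1}$ are the blocks, so $H_n\neq H_{n+1}$. By induction,
\begin{equation}\label{ratio}
|I_n|\ge\Bigl(1-\sum_{j<n}2^{-j-3}\Bigr)|\Omega_n|\ge\tfrac34|\Omega_n| .
\end{equation}
Moreover, $a\in\Lambda$ multiplies $e_\omega$, for $\omega\in I_n$, by the function $x\mapsto a(x_\omega)$ on $T_n$. On the remaining basis vectors it acts by a constant signed permutation matrix.

It remains to specify $L_n$ for $n\ge1$. Enumerate each $H_m$ when it is constructed. Let $F_n$ consist of the first $\lfloor\sqrt n\rfloor$ elements of each of $H_1,\dots,H_{\lfloor\sqrt n\rfloor}$, with $\pm1$ omitted. Then $F_n\subset H_n$, $|F_n|\le n$, and the sets $F_n$ increase to $H\setminus\{\pm1\}$, where $H=\bigcup_nH_n$. Choose a subgroup $\Lambda_n'\subset\Lambda_n$ of finite index that contains no $a\ne1$ for which $\pm a$ is an entry of a matrix in $F_n\subset H_n$. Let $o^j$ be the base point of $Q_{n-1}^j\subset\Omega_n$, and set
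\[
L_n=\{g\in H_n:\ ge_{o^j}\in\Lambda_n'e_{o^j}\ \text{ for }4\le j\le s_{n-1}\}.
\]
This subgroup has finite index and does not contain $-1$.

Clearly $L_n\cap H_{n-1}=L_{n-1}$. So the $H_{n-1}$-orbit $U_n$ of $o_n$ in $Q_n$ is a copy of $Q_{n-1}$. We choose the signs of the basis vectors for $\rho_n$ so that $H_{n-1}$ acts on $U_n$ by $\rho_{n-1}$.

\begin{lemma}\label{Q}
Let $n\ge1$.
\begin{itemize}
\item[(i)] $|Q_n|\ge|\Omega_n|$, and some point of $Q_n$ is moved by every element of $F_n$.
\item[(ii)] If $h\in D(\Omega_n)$ fixes $e_\omega$ for all $\omega\in\bigcup_{j\ge4}Q_{n-1}^j$, then $\rho_n(h)$ fixes $e_u$ for all $u\in U_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality holds because $H_n$ is transitive on $\Omega_n$ and $\pm L_n$ fixes $o^4$. For $g\in F_n$ and each sign, choose $\omega=\omega_g^\pm\in\Omega_n$ with $ge_\omega\neq\pm e_\omega$. By the choice of $\Lambda_n'$ we then have $ge_\omega\notin\pm\Lambda_n'e_\omega$, for that sign. There are at most $2n$ such points, and $2n+1$ points $o^j$ with $j\ge4$. Choose an even permutation matrix $d$ such that all the $\omega_g^\pm$ are among the points $do^j$, $j\ge4$. Then $d^{-1}gd\notin\pm L_n$ for all $g\in F_n$. That is, each $g\in F_n$ moves $do_n$.

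(ii) For $g\in H_{n-1}$, the matrix $g^{-1}hg$ fixes $e_{o^j}$ for $j\geq4$, so it lies in $L_n$. Hence $\rho_n(h)$ fixes $\rho_n(g)e_{o_n}$.
\end{proof}

\begin{lemma}\label{simple}
The pair associated with $H$ in subsection~\ref{inv} is $C^*$-simple.
\end{lemma}

\begin{proof}
Let $\pi$ be a unital representation of its C$^*$-algebra, and fix $n\ge1$. The group $\Sigma$ of diagonal matrices in $D(\Omega_{n+1})$ is a finite normal subgroup of $H_{n+1}$ containing $-1$. Its characters are the maps $\chi_R\colon s\mapsto\prod_{\omega\in R}s_\omega$ for $R\subset\Omega_{n+1}$. Two of them agree only if the sets are equal or complementary.

Some $\chi_R$ occurs in $\pi|_\Sigma$, and we may assume that $|R|\le|\Omega_{n+1}|/2$. Since $\pi(-1)=-1$, the number $|R|$ is odd, so $R\neq\emptyset$. Conjugating by even permutations, we may replace $R$ by any set of the same size. As $|Q_n|\le|\Omega_{n+1}|/2$, we can arrange that $R\cap Q_n^1=\{\omega\}$, where $\omega$ is moved by every element of $F_n$.

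Let $\xi_n$ be a unit eigenvector for $\chi_R$, and let $g\in F_n$. Then $\pi(g)\xi_n$ is an eigenvector for $\chi_{gR}$. The set $gR\cap Q_n^1=\{g\omega\}$ is neither $\{\omega\}$ nor $Q_n^1\setminus\{\omega\}$. So $\chi_{gR}\neq\chi_R$, and $\langle\pi(g)\xi_n,\xi_n\rangle=0$.

It follows that the states $\langle\pi(\cdot)\xi_n,\xi_n\rangle$ converge to $\tau$. Thus $\tau$ vanishes on $\ker\pi$, and $\ker\pi=0$ because $\tau$ is faithful.
\end{proof}

\subsubsection{Finite generation}
Fix $n\ge1$. In each block $B$ of $\Omega_{n+1}$ we mark a copy $U_B$ of $Q_{n-1}$: we take $Q_{n-1}^1$ if $B$ is a copy of $\Omega_n$, and $U_n$ if $B$ is a copy of $Q_n$. Order the blocks cyclically, and let $c'$ be the permutation matrix that carries each $U_B$ identically onto the next one. Let $c''$ interchange the copies $Q_{n-1}^2$ and $Q_{n-1}^3$ inside $B_1$. These two permutations have disjoint supports. Set $c_{n+1}=c'c''$.

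The number of blocks is even, so $c_{n+1}$ is an even permutation and lies in $D(\Omega_{n+1})$. It commutes with $H_{n-1}$, because $H_{n-1}$ acts on all the permuted copies by the same constant representation $\rho_{n-1}$.

\begin{lemma}\label{gen}
With $c=c_{n+1}$ we have $H_{n+1}=\langle H_n,cH_nc^{-1}\rangle$.
\end{lemma}

\begin{proof}
Let $P$ denote the right-hand side. We must show that $D(\Omega_{n+1})\subset P$. Let $h\in D(\Omega_n)$ be a $3$-cycle on one point of $Q_{n-1}^2$ and two points of $I_n$. By Lemma~\ref{Q}(ii), $h$ fixes the basis vectors in every $U_B$, so it commutes with $c'$. Hence $chc^{-1}h^{-1}=c''hc''^{-1}h^{-1}$ is a nontrivial even permutation matrix supported in $B_1$. The group $D(\Omega_n)\subset P$ acts on $B_1$ as $D(B_1)$, so $D(B_1)\subset P$ by (D3).

By (D2), there is a largest set $\Delta\supset B_1$ with $D(\Delta)\subset P$. We claim that $\Delta$ is a union of blocks. The group $D(\Omega_n)$ preserves $B_1$, so it preserves $\Delta$ by (D1) and (D2). An element $a\in\Lambda$ fixes the points of $I_{n+1}$ and acts on the other basis vectors as a signed permutation matrix. The set $\Delta_0=\Delta\setminus I_{n+1}$ contains the $a$-invariant set $B_1\setminus I_{n+1}$, which has at least six points. So $D(a\Delta_0)=aD(\Delta_0)a^{-1}\subset P$, and $a\Delta_0\subset\Delta$ by (D2). Thus $\Delta$ is invariant under $\langle\Lambda,D(\Omega_n)\rangle=H_n$, proving the claim.

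The same argument applies to $c^{-1}Pc=\langle H_n,c^{-1}H_nc\rangle$. It shows that the largest set $\Delta'\supset B_1$ with $D(\Delta')\subset c^{-1}Pc$ is a union of blocks. Every block contains a point fixed by $c$; for the copies of $Q_n$ this follows from $|Q_n|\geq|\Omega_n|>|Q_{n-1}|$. In particular $c\Delta'$ and $c^{-1}\Delta$ meet $B_1$, so $\Delta=c\Delta'$ by maximality.

Now let $B\subset\Delta$ be a block. Its $c$-fixed points lie in $\Delta'$, so $B\subset\Delta'$. Then $cU_B\subset\Delta$, so the next block in the cyclic order lies in $\Delta$ too. Hence $\Delta=\Omega_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perf}]
Set $w_1=1$ and $w_{n+1}=w_nc_{n+1}\in D(\Omega_{n+1})$. For $g\in H_m$, the element $w_ngw_n^{-1}$ does not depend on $n\ge m+1$; call it $\theta(g)$. This defines an injective endomorphism $\theta$ of $H$ fixing $-1$. Since $w_n\in H_n$, Lemma~\ref{gen} gives $\langle H_n,\theta(H_n)\rangle=H_{n+1}$ for $n\ge1$. So $H$ is generated by the subgroups $\theta^i(H_1)$, $i\ge0$. Form the ascending HNN extension
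\[
W=\langle H,t\mid tgt^{-1}=\theta(g),\ g\in H\rangle=H_\infty\rtimes\Z,\qquad H_\infty=\bigcup_{k\ge0}t^{-k}Ht^k .
\]
It is generated by $H_1$ and $t$, hence finitely generated. It is elementary amenable, since $H_\infty$ is locally virtually abelian. The element $-1$ is central in $W$. Let $(G,\sigma)$ be the associated pair, and set $A=C_r^*(G,\sigma)$.

\emph{Simplicity.} Put $N=H_\infty/\{\pm1\}$. By Lemma~\ref{simple}, $C_r^*(N,\sigma)$ is an inductive limit of simple C$^*$-algebras, hence simple. By Corollary~\ref{iff}, it suffices to show that each $g\in W\setminus H_\infty$ has an infinite $H_\infty$-conjugacy class.

Suppose not. After inverting $g$ if necessary and conjugating by a power of $t$, we may assume that $g=ht^k$ with $h\in H$ and $k>0$. The set
\[
\{x^{-1}gxg^{-1}:x\in H\}=\{x^{-1}h\theta^k(x)h^{-1}:x\in H\}
\]
is then a finite subset of $H$. Choose $m\ge1$ such that $H_m$ contains this set and $h$. Then $\theta^k(H_m)\subset H_m$, so $H$ is generated by the subgroups $\theta^i(H_m)$ with $0\le i<k$. Thus $H$ is finitely generated, which is impossible as the $H_n$ increase strictly.

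\emph{Failure of comparison.} The subgroup $\Lambda$ generates a copy of $C(\T^4)$ in $A$. Take a line bundle on $\T^2$ whose first Chern class is a generator, and let $\xi_1,\xi_2$ be its pullbacks under the two projections $\T^4\to\T^2$. Let $q$ be a projection over $C(\T^4)$ representing $\xi_1\oplus\xi_2$. It has constant rank two, so every tracial state of $A$ takes the value $2$ on it.

Sending $g\in H_m$ to the sequence $(g\in H_n)_{n\ge m}$ and $t$ to $(w_n)_n$ respects the defining relations of $W$ modulo finitely supported sequences. As $G$ is amenable, we get a unital $*$-homomorphism
\[
\Pi\colon A\longrightarrow\prod_nM_{\Omega_n}(C(T_n))\Big/\bigoplus_nM_{\Omega_n}(C(T_n)).
\]
On $C(\T^4)$ it lifts to the $*$-homomorphisms $\pi_n$ that extend the inclusions $\Lambda\subset H_n$. The matrix $\pi_n(f)(x)$ is the direct sum of the scalars $f(x_\omega)$, $\omega\in I_n$, and a matrix independent of $x$.

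So $\pi_n(q)$ is a bundle of rank $2|\Omega_n|$ over $T_n=(\T^2)^{2|I_n|}$. It is the sum of a trivial bundle and $2|I_n|$ line bundles, one pulled back from each factor $\T^2$. Its Chern class in degree $4|I_n|$ is the product of the first Chern classes of these line bundles, which is nonzero by the K\"unneth formula.

Suppose that $1_A$ is equivalent to a subprojection of $q$. Apply $\Pi$ and lift the partial isometry. For large $n$, we find that $\pi_n(q)$ has a trivial summand of rank $|\Omega_n|$. A complement has rank $|\Omega_n|$ and the same Chern classes as $\pi_n(q)$. Hence $|\Omega_n|\ge2|I_n|$, contradicting \eqref{ratio}.
\end{proof}

\begin{remark}
This algebra also has several tracial states. Evaluate at the identity element of $T_n$, apply the normalized matrix trace, and take the limit along a free ultrafilter. Composing with $\Pi$ gives a tracial state whose real part is at least $1/2$ on all of $\Lambda$, by \eqref{ratio}.
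\end{remark}

Our examples do not decide the following two points. The first is what remains of \cite[Question~2.2]{BO}.

\begin{question}
Does $C_r^*(G,\sigma)$ have stable rank one whenever it is simple? Does it have strict comparison whenever it is simple and has a unique tracial state?
\end{question}

\end{document}
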